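# The shortest segment stabbing congruent disks: a short proof and an O(n log h) algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in the plane and a radius $r$, we seek a shortest segment that passes within distance $r$ of every point. Van Beusekom et al. solved this problem in $O(n\log h+h\log^3h)$ time, where $h$ is the number of convex hull vertices. We give a short, elementary proof of their theorem. It also improves the running time to $O(n\log h)$ and needs no general position assumption. The main observation is that, given the optimal direction, the two endpoints can be optimized independently.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane whose convex hull has $h\ge2$ vertices, and let $r\ge 0$. A segment, possibly a single point, is *representative* if every point of $P$ is within distance $r$ of it. Equivalently, it meets every disk of radius $r$ centered at a point of $P$.

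**Previous results.** The related segment-center problem fixes the length and minimizes $r$. It was solved in $O(n^4\log n)$ time by Imai, Lee and Yang [5], and in $O(n^2\alpha(n)\log^3n)$ time by Agarwal, Efrat, Sharir and Toledo [1]. Efrat and Sharir [4] achieved $O(n^{1+\varepsilon})$, and their method also finds a shortest representative segment in that time.

The best previous bound we know is $O(n\log h+h\log^3h)$, the main theorem of van Beusekom, van Kreveld, van Mulken, Roeloffzen, Speckmann and Wulms [2]. Assuming general position, they rotate a direction and maintain the shortest representative segment parallel to it. Their proof uses five types of events, a two-level data structure for circular ray shooting and line queries, and the Efrat–Sharir bound of $O(h\log h)$ on the number of "conjugate pairs". They leave open whether $O(n\log h)$ time is possible. Their separate result on moving points is not treated here.

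**What is new.** We prove the following stronger statement by a simpler argument.

> **Theorem.** In $O(n\log h)$ deterministic time, one can find a shortest representative segment or report that none exists. No general position assumption is needed.

We do not maintain the shortest segment of each direction. Instead we follow one point $z(\theta)$, the minimizer of a linear function over a convex region. The optimal segment joins $z(\theta+\pi)$ to $z(\theta)$ for some $\theta$ (Lemma 2), and a direct count shows that $z$ has $O(h)$ pieces (Lemma 6). Circular ray shooting, the two-level structure and conjugate pairs are not needed, and we use no result of [2] or [4].

The regions $R(W_\theta)$ below are the endpoint regions of [2], described by support functions. Lemma 3 is a version of the bridge search of Overmars and van Leeuwen [7]. Lemma 4 uses the standard splitting of a sliding window into a suffix and a prefix; see Wang [10] for its use with convex hulls.

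**Model and tools.** We use the real RAM in which roots of constant-degree polynomials take constant time. Algebraic problems of constant size therefore take constant time. Angles are stored as unit vectors. We use three standard facts.

* The convex hull can be computed in $O(n\log h)$ time [3].
* The smallest enclosing disk can be computed in linear time [6].
* Sequences of length $O(h)$ stored in balanced search trees can be split and concatenated in $O(\log h)$ time [9]. With path copying, these operations leave their inputs intact [8].

## 2. The two endpoints are independent

If $r=0$, the answer is the hull when $h=2$, and otherwise there is none. So scale to $r=1$. Write $u(\varphi)=(\cos\varphi,\sin\varphi)$. For nonempty $Q\subseteq P$ and a set $I$ of angles, define

$$H_Q(\varphi)=\max_{p\in Q}\,p\cdot u(\varphi),\qquad R_Q(I)=\{x:\ x\cdot u(\varphi)\ge H_Q(\varphi)-1\ \text{ for all }\varphi\in I\}.$$

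We omit the subscript when $Q=P$. Each $R_Q(I)$ is closed and convex.

The set of points within distance 1 of a segment $ab$ is the intersection of its supporting half-planes. Hence $ab$ is representative if and only if

$$\max\{a\cdot u(\varphi),\ b\cdot u(\varphi)\}\ge H(\varphi)-1\quad\text{for all }\varphi. \tag{1}$$

This condition depends only on the hull, so we replace $P$ by its $h$ hull vertices. If they fit in a unit disk, we return its center. **From now on, every representative segment has positive length.** If there is one, then by compactness there is a shortest one.

Let $W_\theta=[\theta-\pi/2,\ \theta+\pi/2]$.

**Lemma 1.** *The region $R_Q(W_\theta)$ is nonempty if and only if $Q$ has extent at most 2 perpendicular to $u(\theta)$. In that case $x\cdot u(\theta)$ has a unique minimizer on it.*

*Proof.* Choose coordinates with $u(\theta)=(0,1)$. The maximum of $w\cdot u(\varphi)$ over $\varphi\in W_\theta$ is $|w|$ if $w_2\ge0$, and $|w_1|$ otherwise. Taking $w=p-x$, we see that $x\in R_Q(W_\theta)$ if and only if

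$$|x_1-p_1|\le1\quad\text{and}\quad x_2\ge p_2-\sqrt{1-(x_1-p_1)^2}\qquad\text{for all }p\in Q.$$

The first conditions define a compact interval of values of $x_1$, which is nonempty exactly when the extent is at most 2. On this interval, the maximum of the lower bounds on $x_2$ is continuous and strictly convex. ∎

Call this minimizer the *tip* $z_Q(\theta)$, and write $z=z_P$. To picture it, enclose $P$ in a test tube of radius 1 whose closed end points in direction $u(\theta)$, and push the tube onto $P$ as far as possible. The tip is the center of its round cap. By Lemma 1, $z(\theta)$ exists if and only if $z(\theta+\pi)$ does.

**Lemma 2.** *Whenever $z(\theta)$ exists, the segment from $z(\theta+\pi)$ to $z(\theta)$ is representative. Every shortest representative segment has this form.*

*Proof.* The windows $W_\theta$ and $W_{\theta+\pi}$ cover all directions. So by (1), *every* segment from $R(W_{\theta+\pi})$ to $R(W_\theta)$ is representative, whatever its direction. This proves the first claim.

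Let $ab$ be a shortest representative segment, and write $b-a=\ell\,u(\theta)$ with $\ell>0$. The maximum in (1) is attained by $b$ on $W_\theta$ and by $a$ on $W_{\theta+\pi}$. Thus $b\in R(W_\theta)$ and $a\in R(W_{\theta+\pi})$.

For every $x\in R(W_\theta)$ the segment $ax$ is representative. Hence $b$ is the point of the convex set $R(W_\theta)$ nearest to $a$, and so $(x-b)\cdot(b-a)\ge0$ for all $x\in R(W_\theta)$. This says that $b=z(\theta)$. Symmetrically, $a=z(\theta+\pi)$. ∎

It remains to compute the function $z$.

## 3. Cells and cores

Mark the outer normal angles of the hull edges, together with all their shifts by multiples of $\pi/2$. The marks cut the real line into closed *cells* $I_j$, numbered in order by $j\in\mathbb Z$. For some $1\le k\le h$ we have

$$I_{j+k}=I_j+\pi/2\quad\text{for all } j.$$

On $I_j$ a single hull vertex $p_j$ attains $H$. Everything has period $4k$ in $j$, and one period is computed by sorting in $O(h\log h)$ time.

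Let $E_j=R(I_j)$. Its boundary consists of an arc of the unit circle about $p_j$ and two tangent rays. We orient all boundaries so that the region lies on the left. The unit tangents of $\partial E_j$ are then $u(\varphi-\pi/2)$ with $\varphi\in I_j$. Since $u(\varphi-\pi/2)\cdot u(\psi)=\sin(\varphi-\psi)$, we have the following monotonicity property.

> **(M)** Along $\partial E_j$, the function $x\cdot u(\psi)$ is nonincreasing if $I_j\subseteq[\psi-\pi,\psi]$, and nondecreasing if $I_j\subseteq[\psi,\psi+\pi]$.

A *run* is a union $I$ of consecutive cells of total length less than $\pi$. Choose $\omega$ with $I\subset(\omega-\pi/2,\omega+\pi/2)$, and take $u(\omega)$ as the upward direction. The constraint for $\varphi\in I$ then says that $x$ lies on or above a line of slope $\tan(\varphi-\omega)$. So $\partial R(I)$ is the graph of a convex function on $\mathbb R$, oriented from left to right. It is the upper envelope of the curves $\partial E_j$ with $I_j\subseteq I$.

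A *chain* for $I$ is a subdivision of this curve by finitely many distinct *vertices* into closed *edges*. Each edge has a label $j$, with $I_j\subseteq I$, and is contained in $\partial E_j$. Labels strictly increase along the chain. We store a chain in a balanced search tree. A single cell has a chain with one edge and no vertices.

**Lemma 3.** *Suppose $[\alpha,\beta]$, $[\beta,\gamma]$ and $[\alpha,\gamma]$ are runs. Chains for the first two can be merged into a chain for the third in $O(\log h)$ time. The merge creates at most one new vertex and leaves its inputs intact.*

*Proof.* Choose $\omega$ for $[\alpha,\gamma]$ as above. Subtract the linear function of slope $\tan(\beta-\omega)$ from the two boundary functions, and call the results $f$ and $g$. By the slopes of the constraints, $f$ is nonincreasing and $g$ is nondecreasing, with $f(-\infty)=g(+\infty)=+\infty$.

Thus $f-g$ has a largest zero $\xi$, and $f(t)\ge g(t)$ if and only if $t\le\xi$. The merged chain is the part of the first chain left of $\xi$, followed by the part of the second chain right of $\xi$. Given $\xi$, it is built by two splits and a concatenation.

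To find $\xi$, search for it in both trees at once. Let $s$ and $t$ be the abscissas of the current vertices of the first and second chain.

* If $f(s)\ge g(t)$, then $f\ge g$ at $\min(s,t)$, so $\min(s,t)\le\xi$.
* If $f(s)<g(t)$, then $f<g$ at $\max(s,t)$, so $\max(s,t)>\xi$.

Either way, one search descends a level. Once one search has reached an edge $e$, each remaining comparison with $\xi$ takes constant time. Indeed, for a vertex outside the abscissa range of $e$ the answer is known, and for a vertex inside it we can evaluate both $f$ and $g$. Finally, $\xi$ is computed from the two edges found. ∎

For $0\le i<4k$, define the *core*

$$C_i=E_{i-k+1}\cap\dots\cap E_{i+k-1}.$$

Its $2k-1$ cells form a run, since any $2k$ consecutive cells have total length $\pi$.

**Lemma 4.** *Chains for all cores can be computed in $O(h\log h)$ time. The set $V$ of points that occur as their vertices has size at most $16k$.*

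*Proof.* Fix $m\in\{0,k,2k,3k\}$. Adding one cell at a time, compute chains for $I_j\cup\dots\cup I_m$ with $m-k<j\le m$, and for $I_{m+1}\cup\dots\cup I_j$ with $m<j\le m+2k-2$. Each core $C_i$ with $m\le i<m+k$ is obtained from these by at most one more merge. Over the four values of $m$ there are at most $16k$ merges, and each creates at most one vertex. ∎

## 4. Eleven points determine the tip

Fix $i$ and let $\theta\in I_i$. The window $W_\theta$ starts in $I_{i-k}$ and ends in $I_{i+k}$. Hence

$$R(W_\theta)=A_\theta\cap C_i\cap B_\theta,\qquad\text{where}\quad A_\theta=R(W_\theta\cap I_{i-k}),\quad B_\theta=R(W_\theta\cap I_{i+k}).$$

Every cell of the core lies in $[\psi,\psi+\pi]$ for all $\psi\in I_{i-k}$, and in $[\psi-\pi,\psi]$ for all $\psi\in I_{i+k}$. So (M) gives:

> **(F)** Moving forward along $\partial C_i$ never leaves $A_\theta$. Moving backward never leaves $B_\theta$.

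In particular, the vertices outside $A_\theta$ form a prefix of the chain of $C_i$, and those outside $B_\theta$ form a suffix. We single out three edges of this chain, each of which can be found by binary search:

* $e_A$ is the edge just after the last vertex outside $A_\theta$, or the first edge if there is no such vertex.
* $e_B$ is the edge just before the first vertex outside $B_\theta$, or the last edge if there is no such vertex.
* $e_0$ is the first edge with label at least $i$, or the last edge if there is no such label.

*Select* these three edges and their neighbors in the chain. Let $Q$ consist of $p_{i-k}$, $p_{i+k}$, and the points $p_j$ for which $j$ labels a selected edge. Then $|Q|\le11$.

**Lemma 5.** *The tip $z_Q(\theta)$ exists if and only if $z(\theta)$ does, and then they are equal.*

*Proof.* The points $p_{i\pm k}$ are extreme in the directions $\theta\pm\pi/2$. So $Q$ and $P$ have the same extent perpendicular to $u(\theta)$, and Lemma 1 gives the first claim. Now suppose $z=z(\theta)$ exists.

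We first show that if $z\in\partial C_i$, then $z$ lies on $e_A$, $e_B$ or $e_0$. Suppose $z$ comes strictly before $e_0$. The edges before $e_0$ have labels less than $i$, so by (M), moving slightly forward from $z$ does not increase $x\cdot u(\theta)$. By (F), this motion stays in $A_\theta\cap C_i$. Since the tip is unique, the motion must leave $B_\theta$ immediately. By (F) again, $z$ is the last point of $\partial C_i$ in $B_\theta$, so $z\in e_B$. Symmetrically, if $z$ comes strictly after $e_0$, where labels exceed $i$, then $z\in e_A$.

Let $C'\supseteq C_i$ be the intersection of the regions $E_j$ over the selected labels $j$. Either $z$ is interior to $C_i$, or every edge containing $z$ is selected. In both cases $C'$ and $C_i$ coincide near $z$. By the choice of $Q$,

$$A_\theta\cap C_i\cap B_\theta\ =\ R(W_\theta)\ \subseteq\ R_Q(W_\theta)\ \subseteq\ A_\theta\cap C'\cap B_\theta .$$

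So $R_Q(W_\theta)$ and $R(W_\theta)$ coincide near $z$. Thus $z$ is a local, and hence global, minimizer of $x\cdot u(\theta)$ on the convex set $R_Q(W_\theta)$. ∎

**Lemma 6.** *In $O(h\log h)$ time, we can partition the circle of directions into $O(h)$ points and open intervals, and find for each piece a set $Q$ of at most 11 points such that $z=z_Q$ on that piece, as partial functions.*

*Proof.* As $\theta$ increases through $I_i$, the region $A_\theta$ grows from $E_{i-k}$, and $B_\theta$ shrinks to $E_{i+k}$. The edge $e_0$ does not depend on $\theta$. So the selection changes only when a vertex of the chain outside $E_{i-k}$ enters $A_\theta$, or a vertex outside $E_{i+k}$ leaves $B_\theta$.

By (F), we can list these vertices by walking inward from the two ends of the chain. For each one, compute in constant time the angle, if any, at which it enters or leaves. Do this for all $i$, and cut the circle at these angles and at all cell endpoints. On each resulting piece the selection is constant. We find it by binary search at one angle of the piece, and Lemma 5 applies.

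It remains to count the listed vertices. Suppose $x\in V$ is listed for $i$ because $x\notin E_{i+k}$. Since $x\in C_i$, it lies in each of the $2k-1$ preceding regions $E_{i-k+1},\dots,E_{i+k-1}$. In a cyclic sequence of $4k$ regions, a miss preceded by $2k-1$ hits can occur at most twice. So this happens to $x$ for at most two values of $i$. The same argument applies to $E_{i-k}$.

The lists therefore have total length at most $4|V|\le64k$. Hence there are $O(h)$ pieces. Together with Lemma 4, the listing, sorting and searching take $O(h\log h)$ time. ∎

## 5. Proof of the theorem

Compute the hull and handle the trivial cases of Section 2. Apply Lemma 6, and overlay the resulting partition with its rotation by $\pi$. This gives $O(h)$ pieces $J$. Each has sets $Q,Q'$ of at most 11 points such that $z(\theta)=z_Q(\theta)$ and $z(\theta+\pi)=z_{Q'}(\theta+\pi)$ on $J$.

For each piece, minimize

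$$|z_Q(\theta)-z_{Q'}(\theta+\pi)|$$

over those $\theta\in J$ for which the tips exist. By the explicit description in the proof of Lemma 1, this is an algebraic problem of constant size in the unit vector $u(\theta)$, so it takes constant time. If the minimum is attained, record a segment attaining it. Return the shortest recorded segment. If nothing was recorded, report that no representative segment exists.

By Lemma 2, every recorded segment is representative. Conversely, if a representative segment exists, then a shortest one joins $z(\theta+\pi)$ to $z(\theta)$ for some $\theta$. On the piece containing that $\theta$, the minimum is attained and equals the optimal length. So the output is correct.

The running time is $O(n\log h)+O(h\log h)=O(n\log h)$. ∎
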